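\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\DP}{\mathcal{DP}}
\newcommand{\WNP}{\mathcal{WNP}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NS}{\mathbf{N}}
\newcommand{\prodg}{\rightsquigarrow}
\newcommand{\prodh}{\mathbin{\lightning}}
\newcommand{\tdelta}{\tilde{\Delta}}

\title{Self-duality over the integers:\\ double posets and free and cofree Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

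\begin{document}

\maketitle

ABSTRACT. We give an explicit symmetric Hopf pairing on the Hopf algebra of double posets which is perfect over $\ZZ$,
hence over every commutative ring. We then classify, degree by degree, the free and cofree Hopf algebras over a principal ideal domain.
It follows that the integral Hopf algebras of double posets, of plane posets and of posets ``without N'' are characterized,
among free and cofree Hopf algebras, by their formal series. Finally, we show that Foissy's theorem on the self-duality of all free and cofree
Hopf algebras holds over every field, but is false over $\ZZ$.\\

AMS CLASSIFICATION. 16T05, 16T30, 06A11.

\tableofcontents

\section*{Introduction}

Malvenuto and Reutenauer \cite{MR} defined a Hopf algebra $\h_{\DP}$ on finite sets with two partial orders, together with a Hopf pairing
which counts \emph{pictures}. According to the main results of Foissy's paper \cite{F1}, $\h_{\DP}$ and its subalgebras $\h_{\PP}$ of plane posets
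and $\h_{\WNP}$ of WN posets are free, cofree and self-dual over a field. The picture pairing is always perfect on the two subalgebras.
On $\h_{\DP}$ itself, it is perfect only if the base ring contains $\mathbb{Q}$.

In positive characteristic, the self-duality of $\h_{\DP}$ is deduced in \cite{F1} from a general theorem \cite{F2}:
over a field, assumed there to be of characteristic $\neq 2$, a graded, connected, free and cofree Hopf algebra has a perfect symmetric Hopf pairing
and is determined by its formal series. Another route, through a non-explicit isomorphism with a Hopf algebra of decorated plane trees,
is mentioned in the introduction of \cite{F2}. To our knowledge, the theorem of \cite{F2} is still the strongest general result on these questions.
Later work treats pictures of quasi-posets \cite{FMP}, free cocommutative Hopf algebras \cite{AGGSZ,Kuhn} and
subalgebras of free Hopf algebras \cite{YZ}, over fields.\\

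We work here over the integers. Our first result removes the condition on the base ring in \cite{F1}.
Every picture splits into \emph{blocks} (definition \ref{blocks}). Weighting the pictures with the help of the automorphism groups of their blocks,
we obtain a symmetric Hopf pairing on $\h_{\DP}$, with nonnegative integer values and with determinant $\pm 1$ in each degree (theorem \ref{pairing}).
On plane posets, it is the picture pairing.

One may then ask whether the whole theorem of \cite{F2} holds over $\ZZ$. We describe all the ways of continuing a free and cofree Hopf algebra
from one degree to the next (theorem \ref{classification}). The answer involves the greatest common divisor $d_n(H)$ of the entries of the
natural map from the primitive elements to the indecomposable elements of degree $n$. If $d_n(H)\in\{0,1,2,3,4,6\}$ for all $n$,
then $H$ is determined by its formal series and is self-dual (corollary \ref{rigid}). This applies to $\h_{\DP}$, $\h_{\PP}$ and $\h_{\WNP}$
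(theorem \ref{unique}). Over a field no condition is needed, even in characteristic $2$ (corollary \ref{rigid} and theorem \ref{symmetric}).
Over $\ZZ$ some condition is needed: there are free and cofree Hopf algebras whose formal series begins with
$$1+t+2t^2+5t^3+13t^4+33t^5,$$
and none of them is self-dual (theorem \ref{counter}). The obstruction is that $\pm 3$ is not a square modulo $5$.\\

The text has three sections. The pairing on double posets is constructed in the first one. The second one contains the classification
and its consequences. The counterexample occupies the last one.\\

{\bf Notations.} \begin{enumerate}
\item $K$ is a principal ideal domain, possibly a field; in sections 1 and 3, $K=\ZZ$. Hopf algebras are graded and connected,
with homogeneous components free of finite rank, and morphisms are homogeneous. The \emph{formal series} of $H$ is $\sum rk(H_n)t^n$,
its graded dual is $H^*$, and its augmentation ideal is $H^+$.
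\item For $x\in H^+$, we put $\tdelta(x)=\Delta(x)-x\otimes 1-1\otimes x$. The iterate of $\tdelta$ with values in $(H^+)^{\otimes k}$ is $\tdelta^{(k-1)}$.
\item $H$ is \emph{free} if it is isomorphic, as a graded algebra, to the tensor algebra of a graded free module. It is \emph{cofree} if it is isomorphic,
as a graded coalgebra, to $T(W)$ with the deconcatenation coproduct, for a graded free module $W$. Duality exchanges these properties.
\item A \emph{Hopf pairing} on $H$ is a homogeneous bilinear form such that $\langle 1,1\rangle=1$,
$\langle xy,z\rangle=\langle x\otimes y,\Delta(z)\rangle$ and $\langle x,yz\rangle=\langle \Delta(x),y\otimes z\rangle$.
It is \emph{perfect} if its determinant in each degree is a unit of $K$. So $H$ is \emph{self-dual}, that is, isomorphic to $H^*$,
if, and only if, it has a perfect Hopf pairing.
\end{enumerate}

\section{A perfect pairing on double posets}

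\subsection{Double posets and pictures}

We recall what we need from \cite{F1,MR}. A \emph{double poset} is a finite set with two partial orders $\leq_1$ and $\leq_2$, and $\DP$ is the set of their isoclasses.
Subsets are given the induced orders. The involution $\iota$ exchanges the two orders. The double poset $P\prodg Q$ is the disjoint union of $P$ and $Q$,
with the extra relations $x<_2y$ for $x\in P$, $y\in Q$. The double poset $P\prodh Q$ is defined in the same way with $<_1$.
An \emph{ideal} of $P$ is an upper set for $\leq_1$. The free $\ZZ$-module $\h_{\DP}$ on $\DP$ is a Hopf algebra, with the product $\prodg$ and the coproduct
$$\Delta(P)=\sum_{\mbox{\scriptsize $I$ ideal of $P$}}(P\setminus I)\otimes I.$$

A nonempty double poset is \emph{$1$-indecomposable} if it is not the $\prodg$-product of two nonempty double posets, and \emph{$2$-indecomposable}
if the same holds for $\prodh$. Every nonempty double poset has at least one of these properties, and the $1$-indecomposable ones freely generate
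$\h_{\DP}$ \cite[section 1.2]{F1}. We call \emph{prime} the double posets having both properties.

A \emph{picture} from $P$ to $Q$ is a bijection $\sigma:P\longrightarrow Q$ such that
$$i\leq_1 j\Longrightarrow \sigma(i)\leq_2\sigma(j),\hspace{1cm} \sigma(i)\leq_1\sigma(j)\Longrightarrow i\leq_2 j.$$
The set of these pictures is denoted by $S(P,Q)$. Inverses and restrictions of pictures are pictures.
Let $\kappa(P)$ be the number of pairs $x<_1y$ of $P$ minus the number of pairs $x<_2y$.

\begin{prop}\label{known} \textnormal{(\cite{MR}, \cite[section 4]{F1}).}
\begin{enumerate}
\item The map $\sigma\longmapsto(\sigma_{\mid P_1},\sigma_{\mid P_2})$ gives two bijections:
\begin{align*}
S(P_1\prodg P_2,Q)&\longrightarrow \bigsqcup_{\mbox{\scriptsize $I$ ideal of $Q$}} S(P_1,Q\setminus I)\times S(P_2,I),\\
S(P_1\prodh P_2,Q)&\longrightarrow \bigsqcup_{I\subseteq Q,\:Q=(Q\setminus I)\prodg I} S(P_1,Q\setminus I)\times S(P_2,I).
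\end{align*}
\item If $S(P,\iota(Q))\neq\emptyset$, then $\kappa(P)<\kappa(Q)$ or $P$ and $Q$ are isomorphic.
\item $S(P,\iota(P))=Aut(P)$. This group is trivial if $P$ is plane, that is, if any two distinct elements of $P$ are comparable for exactly one of the orders.
\end{enumerate}
\end{prop}

\begin{defi}\textnormal{
A subset $\CC$ of $\DP$ is a \emph{stable class} if it contains the one-element double poset $\bullet$ and is closed under $\prodg$, under $\iota$
and under taking subsets. Its span $\h_{\CC}$ is then a Hopf subalgebra of $\h_{\DP}$, also closed under $\prodh$.
}\end{defi}

The three sets $\DP$, $\PP$ and $\WNP$ of \cite{F1} are stable classes.

\subsection{Blocks of a picture}

\begin{defi}\label{blocks}\textnormal{
Let $\sigma\in S(P,Q)$.
\begin{enumerate}
\item A subset $B$ of $P$ is \emph{$\sigma$-prime} if $B$ and $\sigma(B)$ are both prime. The \emph{blocks} of $\sigma$ are the maximal $\sigma$-prime subsets.
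\item The \emph{weight} of $\sigma$ is
$$w(\sigma)=\prod_B\frac{1}{|Aut(B)|},$$
where $B$ runs over the blocks of $\sigma$ such that $\sigma(B)$ is isomorphic to $\iota(B)$.
\end{enumerate}}\end{defi}

\begin{lemma}\label{weight}
Let $\sigma\in S(P,Q)$. The blocks of $\sigma$ form a partition of $P$, and $w(\sigma^{-1})=w(\sigma)$.
If $P=P_1\prodg P_2$ or $P=P_1\prodh P_2$, then $w(\sigma)=w(\sigma_{\mid P_1})w(\sigma_{\mid P_2})$.
\end{lemma}

\begin{proof} Let $*$ be one of the two products. If $B\subseteq I*J$, then $B=(B\cap I)*(B\cap J)$. So a prime subset of $I*J$ lies in $I$ or in $J$.
It follows that the union of two prime subsets with a common element is prime, and the same is then true of $\sigma$-prime subsets.
As singletons are $\sigma$-prime, the blocks form a partition.

The blocks of $\sigma^{-1}$ are the images of the blocks of $\sigma$, and $Aut(\iota(B))=Aut(B)$. So $w(\sigma^{-1})=w(\sigma)$.
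If $P=P_1*P_2$, every $\sigma$-prime subset lies in $P_1$ or in $P_2$, so the blocks of $\sigma$ are those of its two restrictions. \end{proof}

\subsection{The weighted pairing}

\begin{theo}\label{pairing}
For $P,Q\in\DP$, we put:
$$\langle P,Q\rangle_w=\sum_{\sigma\in S(P,Q)}w(\sigma).$$
\begin{enumerate}
\item These numbers are nonnegative integers, and define a symmetric Hopf pairing on $\h_{\DP}$. If $P$ is plane, $\langle P,Q\rangle_w=|S(P,Q)|$.
\item For any stable class $\CC$, the restriction of this pairing to $\h_{\CC}$ has determinant $\pm1$ in each degree.
Hence, for any commutative ring $R$, the Hopf algebra $\h_{\CC}\otimes R$ is free, cofree and self-dual.
\end{enumerate}
\end{theo}

\begin{proof} 1. By lemma \ref{weight}, the pairing is symmetric. By the same lemma and proposition \ref{known},
\begin{align}
\langle P_1\prodg P_2,Q\rangle_w&=\sum_{\mbox{\scriptsize $I$ ideal of $Q$}}\langle P_1,Q\setminus I\rangle_w\langle P_2,I\rangle_w,\label{e1}\\
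\langle P_1\prodh P_2,Q\rangle_w&=\sum_{Q=(Q\setminus I)\prodg I}\langle P_1,Q\setminus I\rangle_w\langle P_2,I\rangle_w.\label{e2}
\end{align}
By (\ref{e1}) and symmetry, it is a Hopf pairing, for the moment with rational values.

We claim that $\langle P,\iota(P)\rangle_w=1$ for all $P$. This is clear if $P$ is empty. If $P$ is prime, each element of $S(P,\iota(P))=Aut(P)$
has a single block and has weight $1/|Aut(P)|$, so the claim holds. Otherwise, $P=P_1*P_2$ with $P_1,P_2$ nonempty. For one of the two orders,
every element of $P_1$ is smaller than every element of its complement, and no other subset of the same cardinality can have this property.
So $Aut(P)=Aut(P_1)\times Aut(P_2)$, and the claim follows by induction from lemma \ref{weight}.

We now prove integrality by induction on $|P|=|Q|\geq 1$. If $P$ or $Q$ is not prime, it follows from (\ref{e1}), (\ref{e2}) and symmetry.
If both are prime, then $\langle P,Q\rangle_w$ equals $1$ if $Q=\iota(P)$, and $|S(P,Q)|$ otherwise.
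Finally, subsets of a plane poset are plane, so all the weights are $1$ if $P$ is plane.\\

2. We list the elements of $\CC$ of cardinality $n$ by increasing value of $\kappa$. By proposition \ref{known}, the matrix
$(\langle P,\iota(Q)\rangle_w)$ is triangular, and by the claim its diagonal entries are $1$. As $\iota$ permutes the basis, the determinant is $\pm1$.
The algebra $\h_{\CC}$ is freely generated by the $1$-indecomposable elements of $\CC$. Being self-dual, it is also cofree.
These properties are preserved by extension of scalars. \end{proof}

{\bf Example.} There are five double posets on two elements. Besides $\bullet\prodh\bullet$ and $\bullet\prodg\bullet$, they are $\wp_2$, with no strict relation,
and $U$ and $U'$, with two equal and two opposite total orders respectively. The matrix of the pairing is:
$$\begin{array}{c|c|c|c|c|c}
&\bullet\prodh\bullet&\wp_2&U&U'&\bullet\prodg\bullet\\
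\hline \bullet\prodh\bullet&0&0&0&0&1\\
\hline \wp_2&0&1&0&0&2\\
\hline U&0&0&1&0&1\\
\hline U'&0&0&0&1&1\\
\hline \bullet\prodg\bullet&1&2&1&1&2
\end{array}$$
The picture pairing differs in one entry, as $|S(\wp_2,\wp_2)|=2$. Its determinant is $-2$ instead of $-1$.

\section{Free and cofree Hopf algebras over a principal ideal domain}

As in \cite{F2}, we argue by induction on the Hopf subalgebras $H^{(n)}$ generated by the elements of degree $\leq n$.
The decompositions used in \cite{F2} are not available over a ring, and we replace them by the study of a module of cocycles.

\subsection{Stages and their extensions}

\begin{defi}\textnormal{\begin{enumerate}
\item An \emph{$n$-stage} is a Hopf algebra $A$, freely generated by homogeneous elements of degree $\leq n$, such that the graded coalgebra
$A_{\leq n}$ is isomorphic to $T(W)_{\leq n}$ for a graded free module $W$.
\item Let $A$ be an $(n-1)$-stage. An \emph{extension} of $A$ is an $n$-stage $B$ with $B^{(n-1)}=A$. Its \emph{rank} is its number of free generators of degree $n$.
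Two extensions are \emph{equivalent} if there is an isomorphism between them which is the identity on $A$.
\item For an $(n-1)$-stage $A$, we put:
$$Z_n(A)=\{\omega\in (A^+\otimes A^+)_n\mid (\tdelta\otimes Id)(\omega)=(Id\otimes\tdelta)(\omega)\},\hspace{.5cm}
M_n(A)=\frac{Z_n(A)}{\tdelta(A_n)}.$$
\end{enumerate}}\end{defi}

If $H$ is free and cofree, then $H^{(n)}$ is an extension of $H^{(n-1)}$ for all $n\geq 1$.\\

{\bf Notation.} Let $\theta:K^k\longrightarrow Z_n(A)$ be a linear map, and $\overline{\theta}:K^k\longrightarrow M_n(A)$ the induced map.
We adjoin to $A$ a basis of $K^k$ as free generators of degree $n$, and put $\tdelta(v)=\theta(v)$ for $v\in K^k$.
The coproduct is coassociative on the generators, so we obtain a Hopf algebra, denoted by $A[\theta]$.

\begin{lemma}\label{stages}
Let $A$ be an $(n-1)$-stage.
\begin{enumerate}
\item Deconcatenation is an isomorphism from $\bigoplus_{j\geq2}(W^{\otimes j})_n$ to $Z_n(A)$. The module $Z_n(A)$ is a direct summand of $(A^+\otimes A^+)_n$,
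of the same rank as $A_n$.
\item The extensions of $A$ are the $A[\theta]$ with $\overline{\theta}$ surjective. The union of an infinite sequence of successive extensions is free and cofree.
\item Two extensions $A[\theta]$ and $A[\theta']$ of rank $k$ are equivalent if, and only if, $\overline{\theta}=\overline{\theta'}\circ g$ for some $g\in GL_k(K)$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. An element $\omega$ of $(A^+\otimes A^+)_n$ has components $\omega_{i,j}$ in $W^{\otimes i}\otimes W^{\otimes (j-i)}=W^{\otimes j}$, for $0<i<j$.
It belongs to $Z_n(A)$ exactly when $\omega_{i,j}=\omega_{i',j}$ for all $0<i<i'<j$. This gives the isomorphism and the direct summand.
If $A=T(V)$ as an algebra, comparing formal series shows that $V$ and $W$ have the same ranks in degree $<n$.
As $A_n=\bigoplus_{j\geq2}(V^{\otimes j})_n$, the assertion on the rank follows.\\

2. Any extension is of the form $B=A[\theta]$. As $B_n=A_n\oplus K^k$, the map $\overline{\theta}$ is surjective if, and only if,
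$\tdelta:B_n\longrightarrow Z_n(A)$ is. By the first point, this is necessary for $B$ to be an $n$-stage. Conversely, if this map is surjective,
it has a section, as $Z_n(A)$ is free. Taking its kernel for $W_n$, the section extends the isomorphism $T(W)_{<n}\longrightarrow A_{<n}$
to an isomorphism $T(W)_{\leq n}\longrightarrow B_{\leq n}$. Since these isomorphisms extend one another, the union is cofree. It is clearly free.\\

3. An algebra morphism which fixes $A$ is given by $v\longmapsto g(v)+f(v)$, with $g:K^k\longrightarrow K^k$ and $f:K^k\longrightarrow A_n$ linear.
It is bijective if, and only if, $g$ is, and it respects the coproducts if, and only if, $\theta=\theta'\circ g+\tdelta\circ f$.
As $K^k$ is free, such an $f$ exists exactly when $\overline{\theta}=\overline{\theta'}\circ g$. \end{proof}

In particular, every $n$-stage is equal to $H^{(n)}$ for some free and cofree $H$. The next lemma is a form of the known description of Nielsen classes
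of generating tuples of abelian groups, see \cite{DG} for finite groups. We include a proof.

\begin{lemma}\label{nielsen}
Let $k\geq 1$ and $M=K/(e_1)\oplus\ldots\oplus K/(e_k)$, with $e_1\mid\ldots\mid e_k$, units and zeros being allowed.
The orbits of $GL_k(K)$ on the surjections $K^k\longrightarrow M$ are in bijection with the cokernel of $K^\times\longrightarrow (K/(e_1))^\times$.
\end{lemma}

\begin{proof} A surjection is given by a square matrix whose $i$-th row is defined modulo $e_i$. Its determinant is a well-defined unit modulo $e_1$,
whose class in the cokernel is constant on orbits. Every unit $u$ is obtained from $diag(u,1,\ldots,1)$.
It remains to show that every orbit contains such a diagonal matrix. This is clear if $k=1$.

Let $k\geq2$. Column operations turn the last row into $(0,\ldots,0,a)$, with $a$ prime to $e_k$. We may replace this row by $(0,\ldots,0,e_k,a)$,
and then turn it into $(0,\ldots,0,1)$. The first $k-1$ columns now lie in the sum $M'$ of the first $k-1$ summands. They generate $M'$:
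when an element of $M'$ is written as a combination of the columns, the coefficient of the last one is a multiple of $e_k$, and $e_kM=0$.
So we can use them to clear the first $k-1$ entries of the last column, and we conclude by induction. \end{proof}

Lemmas \ref{stages} and \ref{nielsen} give at once:

\begin{theo}\label{classification}
Let $A$ be an $(n-1)$-stage. It has an extension of rank $k$ if, and only if, $M_n(A)$ can be generated by $k$ elements.
If so, and if $k\geq 1$, let us write $M_n(A)=K/(e_1)\oplus\ldots\oplus K/(e_k)$ with $e_1\mid\ldots\mid e_k$.
The equivalence classes of extensions of rank $k$ are in bijection with the cokernel of $K^\times\longrightarrow(K/(e_1))^\times$.
\end{theo}

\subsection{When does the formal series determine the Hopf algebra?}

Let $H$ be free and cofree. As $\tdelta:H_n\longrightarrow Z_n(H^{(n-1)})$ is surjective, there is an exact sequence:
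\begin{equation}\label{exact}
Prim(H)_n\stackrel{\rho_n}{\longrightarrow}H_n/(H^{+2})_n\longrightarrow M_n(H^{(n-1)})\longrightarrow 0.
\end{equation}
The first two modules are free, and their common rank is the number $k$ of generators of degree $n$.

\begin{defi}\textnormal{
We denote by $d_n(H)$ a greatest common divisor of the entries of a matrix of $\rho_n$, chosen nonnegative if $K=\ZZ$. It is zero if $\rho_n=0$.
}\end{defi}

By (\ref{exact}), if $k\geq1$ then $d_n(H)$ is the element $e_1$ of theorem \ref{classification}, up to a unit.

\begin{cor}\label{rigid}
Let $H$ and $H'$ be free and cofree.
\begin{enumerate}
\item Assume that, for all $n\leq N$, $rk(H_n)=rk(H'_n)$ and $K^\times\longrightarrow(K/(d_n(H)))^\times$ is surjective. Then $H^{(N)}$ and $H'^{(N)}$ are isomorphic.
If this holds for all $n$, then $H$ and $H'$ are isomorphic, and $H$ is self-dual.
\item The surjectivity condition always holds if $K$ is a field or a discrete valuation ring. If $K=\ZZ$, it means that $d_n(H)\in\{0,1,2,3,4,6\}$.
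\end{enumerate}
\end{cor}

\begin{proof} The ranks of the components determine the numbers of generators. So by theorem \ref{classification},
any isomorphism $H^{(n-1)}\longrightarrow H'^{(n-1)}$ extends to an isomorphism $H^{(n)}\longrightarrow H'^{(n)}$. For self-duality, take $H'=H^*$.
The second point is elementary. \end{proof}

\begin{cor}
A series is the formal series of a free and cofree Hopf algebra over $\ZZ$ if, and only if, it is the formal series of one over $\FF_p$ for every prime $p$.
\end{cor}

\begin{proof} $\Longrightarrow$. By reduction modulo $p$.

$\Longleftarrow$. Let $H_{[p]}$ realize the series over $\FF_p$, and let $k$ be its number of generators of degree $n$, which does not depend on $p$.
Let $A$ be an $(n-1)$-stage over $\ZZ$ with the prescribed ranks in degree $<n$. By corollary \ref{rigid}, $A\otimes\FF_p$ is isomorphic to $H_{[p]}^{(n-1)}$.
By the first point of lemma \ref{stages}, $M_n(A)\otimes\FF_p=M_n(A\otimes\FF_p)$, so this space has dimension $\leq k$ for all $p$.
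Hence $M_n(A)$ is generated by $k$ elements, and $A$ has an extension of rank $k$. \end{proof}

\begin{theo}\label{unique}
Let $\CC$ be a stable class, for example $\DP$, $\PP$ or $\WNP$. Any free and cofree Hopf algebra over $\ZZ$ with the same formal series as $\h_{\CC}$
is isomorphic to $\h_{\CC}$.
\end{theo}

\begin{proof} We apply corollary \ref{rigid} to $H=\h_{\CC}$. Let $C_n$ be the $\prodh$-product of $n$ copies of $\bullet$.
As $\bullet$ and $2C_2-\bullet\prodg\bullet$ are primitive, $d_1(H)=1$ and $d_2(H)$ divides $2$.

Let $n\geq3$, and assume that a prime $p$ divides $d_n(H)$. Then $Prim(H)_n\otimes\FF_p$ is contained in $(H^{+2})_n\otimes\FF_p$,
both being subspaces of $H_n\otimes \FF_p$. The dimension of the first is the number of $1$-indecomposable elements of $\CC$ of cardinality $n$.
The dimension of the second is the number of the other elements of this cardinality. Now $\iota$ sends the latter injectively to nontrivial $\prodh$-products,
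which are $1$-indecomposable. So the two spaces are equal, and $\bullet\prodg C_{n-1}$ is primitive modulo $p$.
But the coefficient of $C_{n-1}\otimes\bullet$ in its coproduct is $1$: contradiction. So $d_n(H)=1$. \end{proof}

\subsection{Symmetric pairings}

The use of Dirichlet's theorem in the next lemma is familiar from the study of cyclic linking forms, compare \cite{Edmonds}.

\begin{lemma}\label{lattice}
Let $K$ be $\ZZ$ or a field. Let $L$ be a free module of finite rank with a symmetric bilinear form, and let $M$ be the cokernel of $L\longrightarrow L^*$.
If $M$ is free of rank $k$, or is generated by $k-1$ elements, then the form extends to a perfect symmetric form on $L\oplus K^k$.
\end{lemma}

\begin{proof} The radical of $L$ is a direct summand, whose rank is the free rank of $M$. We complete each vector of a basis of the radical to a hyperbolic plane.
We can also add, at the end, orthogonal vectors of square $1$. This settles the case of a field. Over $\ZZ$, it remains to prove the following:
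if the Gram matrix $G$ has determinant $N\neq0$, and if the least number of generators of $M$ is $l\geq1$, then $l+1$ new vectors are enough.
Note that $l$ is the greatest corank of $G$ modulo a prime.

Let $b$ be a column whose class is nonzero in $M/pM$ for every prime $p$ dividing $N$. We put:
$$G'=\begin{pmatrix}G&b\\ b^T&x\end{pmatrix},\hspace{1cm}\det(G')=xN-a,\hspace{1cm} a=b^T adj(G)\,b.$$
Modulo a prime dividing $N$, $b$ is not in the span of the columns of $G$, so the rank increases by $2$ and the corank decreases by $1$.
Modulo any other prime, the corank of $G'$ is at most $1$. So if $l\geq2$, any $x$ with $\det(G')\neq0$ reduces the problem to $l-1$.

If $l=1$, the same observation shows that $a$ is prime to $N$. We choose $x_0$ such that $c=x_0N-a$ is odd, and $\epsilon=\pm1$ such that $\epsilon c\equiv 3 \pmod 4$.
By Dirichlet's theorem, there is a prime $\ell\equiv \epsilon c \pmod{4N}$. So we can choose $x$ such that $\det(G')=\epsilon\ell$, with $\ell\equiv3\pmod 4$.
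We repeat the construction on $G'$, multiplying the new column by an integer $j$. The determinant becomes $x'\epsilon\ell-j^2a'$, with $a'$ prime to $\ell$.
As one of $a'$ and $-a'$ is a square modulo $\ell$, this is $\pm1$ for suitable $j$ and $x'$. \end{proof}

\begin{theo}\label{symmetric}
Let $H$ be free and cofree. If $K$ is a field of any characteristic, or if $K=\ZZ$ and $d_n(H)\in\{0,1\}$ for all $n$, then $H$ has a perfect symmetric Hopf pairing.
\end{theo}

\begin{proof} Assume that the pairing is constructed in degree $<n$. Let $A=H^{(n-1)}$, and let $k$ be the rank of its extension $H^{(n)}$.
As $A$ is free, $A_n$ is the quotient of $(A^+\otimes A^+)_n$ by the span of the elements $ab\otimes c-a\otimes bc$, with $a,b,c\in A^+$.
The orthogonal of this span is $Z_n(A)$, which is thus identified with $A_n^*$. The map $\tdelta:A_n\longrightarrow Z_n(A)$ then defines a bilinear form on $A_n$,
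with cokernel $M_n(A)$. This form is symmetric: for homogeneous $a,b,c,d\in A^+$, in Sweedler's notation,
$$\langle a\otimes b,\Delta(cd)\rangle=\sum\langle a_{(1)},c_{(1)}\rangle\langle a_{(2)},d_{(1)}\rangle\langle b_{(1)},c_{(2)}\rangle\langle b_{(2)},d_{(2)}\rangle
=\langle c\otimes d,\Delta(ab)\rangle.$$
By lemma \ref{lattice}, it extends to a perfect symmetric form on $A_n\oplus K^k$. For $v\in K^k$, let $\theta(v)\in A_n^*=Z_n(A)$ be the restriction of $\langle-,v\rangle$.
The form being perfect, $\overline{\theta}$ is surjective, so $A[\theta]$ is an extension of $A$. By construction,
$\langle ab,u\rangle=\langle a\otimes b,\Delta(u)\rangle$ holds in degree $n$ in $A[\theta]$. By theorem \ref{classification}, $A[\theta]$ is equivalent to $H^{(n)}$,
and we transport the form to $H_n$. \end{proof}

\section{Is every free and cofree Hopf algebra over $\ZZ$ self-dual?}

We use the Hopf algebra $\NS=\ZZ\langle S_1,S_2,\ldots\rangle$ of noncommutative symmetric functions, with $S_0=1$ and
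$\Delta(S_n)=\sum_{i+j=n}S_i\otimes S_j$, and two known facts.
\begin{itemize}
\item The elements $\Psi_n$ defined by $nS_n=\sum_{i=0}^{n-1}S_i\Psi_{n-i}$ are primitive. The abelianization of $\NS$ is the ring of symmetric functions,
in which $S_n$ becomes the complete function and $\Psi_n$ the power sum \cite{Gelfand}.
\item The dual $\NS^*$, the ring of quasi-symmetric functions, is a polynomial ring over $\ZZ$ on homogeneous generators, as many in degree $n$
as there are Lyndon compositions of $n$ \cite[theorem 2.1]{Hazewinkel}. For $n=5$ there are six: $5$, $14$, $23$, $113$, $122$, $1112$.
\end{itemize}

\subsection{The first four degrees}

{\bf Notations.} In $\NS$, we put:
$$x=S_1,\hspace{.4cm} y=S_2,\hspace{.4cm} z=S_3-xy,\hspace{.8cm} q=2y-x^2,\hspace{.4cm} c=xy-yx,\hspace{.4cm} r=3z+x^3.$$
Then $\tdelta(y)=x\otimes x$, $\tdelta(z)=-x^2\otimes x-x\otimes x^2$ and $[x,q]=2c$. So $q$, $c$ and $r$ are primitive.

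\begin{defi}\textnormal{
In this section, $A$ is the Hopf algebra freely generated by $S_1,S_2,S_3,S_4$, an element $a$ of degree $3$ and three elements $b,b',v$ of degree $4$, with:
$$\tdelta(a)=x\otimes q,\hspace{.6cm}\tdelta(b)=x\otimes c,\hspace{.6cm}\tdelta(b')=x\otimes r,\hspace{.6cm}\tdelta(v)=x\otimes a+y\otimes q.$$
}\end{defi}

Coassociativity is clear on $a,b,b'$, and both iterates of $\tdelta$ send $v$ to $x\otimes x\otimes q$.
As $\tdelta([x,a])=x\otimes[x,q]=2x\otimes c$, the element $s=2b-[x,a]$ is primitive.
The ranks of $A_0,\ldots,A_5$ are $1,1,2,5,13,26$.

\begin{lemma}\label{four}
$A$ is a $4$-stage. If $H$ is free and cofree over $\ZZ$, and if $H_1,\ldots,H_4$ have ranks $1,2,5,13$, then $H^{(4)}$ is isomorphic to $A$.
\end{lemma}

\begin{proof} By lemma \ref{stages}, we have to check successively, for $n=2,3,4$, that $\tdelta$ maps $A_n$ onto $Z_n(A^{(n-1)})$.
Consider a word $w_1\otimes\ldots\otimes w_j$ of degree $n$, with $j\geq2$, whose letters belong to a basis of the primitive elements.
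If $\tdelta^{(j-1)}(u)$ is this word, then $\tdelta(u)$ is the deconcatenation of this word plus a combination of shorter words.
So it is enough to find such a $u$ for each word.

For $n=2$, the word $x\otimes x$ is given by $y$, and $Prim(A)_2=\ZZ q$. For $n=3$, the words $x^{\otimes3}$, $x\otimes q$, $q\otimes x$
are given by $S_3$, $a$, $xq-a$. With $c$ and $r$, these three elements form a basis of $A_3$. So $(c,r)$ is a basis of $Prim(A)_3$. For $n=4$, the nine words are given by:
$$\begin{array}{c|c||c|c}
\mbox{word}&u&\mbox{word}&u\\ \hline
x\otimes x\otimes x\otimes x&S_4&x\otimes c&b\\
x\otimes x\otimes q&v&c\otimes x&xc-b\\
x\otimes q\otimes x&xa-2v&x\otimes r&b'\\
q\otimes x\otimes x&yq-xa+v&r\otimes x&xr-b'\\
&&q\otimes q&g
\end{array}$$
Here $g=2S_4-xS_3-S_3x+y^2$. The equality $\tdelta(g)=q\otimes q$ holds because the series
$(\sum S_it^i)(\sum S_i(-t)^i)=1+qt^2+ct^3+gt^4+\ldots$ is group-like.

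The primitive elements $x,q,r,s$ are congruent to $x,2y,3S_3,2b$ modulo $A^{+2}$. So, for a free and cofree Hopf algebra which continues $A$,
the numbers $d_1,d_2,d_3,d_4$ divide $1,2,3,2$. The last assertion follows from corollary \ref{rigid}. \end{proof}

\subsection{The module $M_5(A)$}

\begin{lemma}\label{nsym}
Let $m\geq1$ and $R=\ZZ/m\ZZ$. The kernel of $\tdelta$ on $(\NS^{+2})_5\otimes R$ has $m^5\gcd(5,m)$ elements.
\end{lemma}

\begin{proof} The primitive elements of $\NS_5\otimes R$ are the $R$-valued linear forms on the module of indecomposables of $\NS^*$ of degree $5$,
which is free of rank $6$. So $Prim(\NS)_5$ has rank $6$, and $Prim(\NS\otimes R)_5=Prim(\NS)_5\otimes R$.
Let $f:Prim(\NS)_5\longrightarrow\ZZ$ be the coefficient of $S_5$. We have to count the kernel of $f\otimes R$.

The coefficient of $x^{\otimes5}$ in $\tdelta^{(4)}(S_{i_1}\ldots S_{i_j})$ is $5!/(i_1!\ldots i_j!)$. It is $1$ if $j=1$, and a multiple of $5$ otherwise.
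So $f$ takes its values in $5\ZZ$. As $f(\Psi_5)=5$, the matrix of $f$ in a suitable basis is $(5,0,0,0,0,0)$. \end{proof}

\begin{prop}\label{fifteen}
$M_5(A)$ is isomorphic to $\ZZ^6\oplus\ZZ/15\ZZ$.
\end{prop}

\begin{proof} We compute the kernel of $\tdelta$ on $A_5\otimes R$, for $R=\ZZ/m\ZZ$. Eleven words of $A_5$ contain one of the letters $a,b,b',v$.
As $xs=2xb-x^2a+xax$ and $sx=2bx-xax+ax^2$, we may replace $xax$ and $ax^2$ by $xs$ and $sx$ in the basis of words. So any $u\in A_5\otimes R$ is uniquely written as
\begin{align*}
u={}&u_0+\nu\,xs+\nu'sx+\alpha\,x^2a+\beta\,ya+\beta'ay\\
&+\gamma\,xb+\gamma'bx+\lambda\,xb'+\lambda'b'x+\mu\,xv+\mu'vx,
\end{align*}
with $u_0\in(\NS^{+2})_5\otimes R$. Assume that $u$ is primitive. Then $\delta(u)=0$, where $\delta=\Delta-\Delta^{op}$.
If $\delta(e)=0$, then $\delta(ee')=\Delta(e)\delta(e')$ and $\delta(e'e)=\delta(e')\Delta(e)$. So $\delta$ vanishes on $u_0$, $xs$ and $sx$, and we obtain
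the following components of $\delta(e)$:
$$\begin{array}{c|c|c}
e&\mbox{in }A_1\otimes A_4&\mbox{in }A_2\otimes A_3\\ \hline
x^2a&x\otimes x^2q&2x^2\otimes xq-q\otimes x^3\\
ya&x\otimes yq&x^2\otimes xq-q\otimes yx\\
ay&x\otimes qy&x^2\otimes qx-q\otimes xy\\
xb&x\otimes xc&x^2\otimes c\\
bx&x\otimes cx&x^2\otimes c\\
xb'&x\otimes xr&x^2\otimes r\\
b'x&x\otimes rx&x^2\otimes r\\
xv&x\otimes xa&\mbox{not needed}\\
vx&x\otimes ax&\mbox{not needed}
\end{array}$$
We expand in words, using $z$ instead of $S_3$ as a free generator. In the first component, the words $xa$ and $ax$ give $\mu=\mu'=0$.
The words $xz$, $zx$, $x^4$, $x^2y$, $xyx$ and $yx^2$ give, in this order:
\begin{equation}\label{system}
3\lambda=0,\quad 3\lambda'=0,\quad \alpha=\lambda+\lambda',\quad \beta'=2\alpha+\gamma,\quad \gamma'=\gamma,\quad \beta=-\gamma'.
\end{equation}
In the second component, the coefficient of the left factor $y$ is $-2(\alpha x^3+\beta yx+\beta'xy)$. So $2\alpha=2\beta=2\beta'=0$.
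As $3\alpha=0$ by (\ref{system}), we get $\alpha=0$, $\lambda'=-\lambda$ and $\beta=\beta'=\gamma=\gamma'$.
The coefficient of the left factor $x^2$ is then
$$\beta(xq+qx+xy+yx)=\beta(3xy+3yx-2x^3).$$
So $3\beta=0$, and $\beta=0$. We are left with
$$u=u_0+\nu\,xs+\nu'sx+\lambda[x,b'],\hspace{1cm}3\lambda=0.$$
Now $\tdelta([x,b'])=x\otimes[x,r]=3x\otimes[x,z]$. So, for any $u$ of this form,
$$\tdelta(u)=\tdelta(u_0)+(\nu+\nu')(x\otimes s+s\otimes x).$$
Considering the coefficient of $x\otimes xa$, this is zero if, and only if, $\nu'=-\nu$ and $\tdelta(u_0)=0$.
By lemma \ref{nsym}, the kernel has $m^5\gcd(5,m)\cdot m\cdot\gcd(3,m)=m^6\gcd(15,m)$ elements.

Let $e_1,\ldots,e_{26}\geq 0$ be the invariant factors of $\tdelta:A_5\longrightarrow Z_5(A)$. As $Z_5(A)$ is a direct summand of $(A^+\otimes A^+)_5$,
we have shown that $\prod_i\gcd(e_i,m)=m^6\gcd(15,m)$ for all $m$. Taking for $m$ a large prime, six of the $e_i$ are zero.
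Taking for $m$ a multiple of $15$ and of the other $e_i$, the product of the latter is $15$. \end{proof}

\subsection{The obstruction}

\begin{theo}\label{counter}
There exist free and cofree Hopf algebras over $\ZZ$ whose formal series begins with $1+t+2t^2+5t^3+13t^4+33t^5$.
None of them has a perfect Hopf pairing, symmetric or not.
\end{theo}

\begin{proof} \emph{Existence.} By proposition \ref{fifteen}, $A$ has an extension of rank $7$. Its component of degree $5$ has rank $26+7=33$,
and we continue it by lemma \ref{stages}.\\

\emph{Absence of a perfect pairing.} Let $H$ be as in the statement. By lemma \ref{four}, we can assume that $H^{(4)}=A$.
We put $P=Prim(H)_5$ and $D=(H^{+2})_5=A_5$. By (\ref{exact}) and proposition \ref{fifteen}, the invariant factors of
$\rho_5:P\longrightarrow H_5/D$ are $15,0,0,0,0,0,0$.

Assume that $H$ has a perfect Hopf pairing. Then $P$ is both the left and the right orthogonal of $D$ in $H_5$. As $D$ is a direct summand,
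the induced pairings on $(H_5/D)\times P$ and on $P\times(H_5/D)$ are perfect. So the restriction of the pairing to $P\times P$
has the same invariant factors as $\rho_5$, and its left and right kernels are both equal to $Ker(\rho_5)$.
It therefore comes from a form with matrix $(\pm15)$ on $P/Ker(\rho_5)\cong\ZZ$. Hence:
\begin{equation}\label{norm}
\mbox{for any $u\in P$, there exists $j\in\ZZ$ such that }\langle u,u\rangle=\pm15j^2.
\end{equation}

The element $\sum_{i=1}^4S_i\otimes S_{5-i}$ belongs to $Z_5(A)$, so it is the image by $\tdelta$ of an element of $H_5$, which we call $S_5$.
The formula defining $\Psi_5$ then gives an element $\Psi_5\in P$, congruent to $5S_5$ modulo $D$. So
$$\langle\Psi_5,\Psi_5\rangle=5\langle S_5,\Psi_5\rangle.$$
If $i_1+\ldots+i_l=5$, the number $\langle S_5,S_{i_1}\ldots S_{i_l}\rangle=\langle S_{i_1},S_{i_1}\rangle\ldots\langle S_{i_l},S_{i_l}\rangle$
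does not depend on the order of the factors. We can thus compute $\langle S_5,\Psi_5\rangle$ as if the $S_i$ commuted.
In the ring of symmetric functions, the fifth power sum is congruent to $S_1^5$ modulo $5$. As $H_1=\ZZ x$ and the pairing is perfect,
$$\langle S_5,\Psi_5\rangle\equiv\langle S_5,x^5\rangle=\langle x,x\rangle^5=\pm1\pmod 5.$$
By (\ref{norm}), $3j^2\equiv\pm1\pmod5$ for some integer $j$. But $3j^2$ is congruent to $0$, $2$ or $3$: contradiction. \end{proof}

\begin{cor}
There exist two free and cofree Hopf algebras over $\ZZ$, with the same formal series, which are not isomorphic,
although they become isomorphic over every field and over every localization $\ZZ_{(p)}$.
\end{cor}

\begin{proof} Take $H$ as in theorem \ref{counter} and its dual $H^*$, and apply corollary \ref{rigid} over these rings. \end{proof}

{\bf Remarks.} \begin{enumerate}
\item After the ranks $1,1,2,5,13$, the rank $33$ is the least possible one, and it gives $d_5(H)=15$. Any greater rank gives $d_5(H)=1$,
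and the obstruction in degree $5$ disappears.
\item Theorem \ref{classification} classifies extensions up to the isomorphisms which fix the previous stage. An automorphism of this stage may identify
two classes, so we do not claim that the condition of corollary \ref{rigid} is necessary for a given Hopf algebra.
\end{enumerate}

\begin{thebibliography}{11}

\bibitem{AGGSZ}
N.~Andrews, L.~Gagnon, F.~G\'elinas, E.~Schlums, and M.~Zabrocki, \emph{When are Hopf algebras determined by integer sequences?}, arXiv:2505.06941.

\bibitem{DG}
P.~Diaconis and R.~Graham, \emph{The graph of generating sets of an abelian group}, Colloq. Math. \textbf{80} (1999), 31--38.

\bibitem{Edmonds}
A.~L. Edmonds, \emph{Homology lens spaces in topological $4$-manifolds}, Illinois J. Math. \textbf{49} (2005), no.~3, 827--837.

\bibitem{F1}
L.~Foissy, \emph{Algebraic structures on double and plane posets}, J. Algebraic Combin. \textbf{37} (2013), 39--66, arXiv:1101.5231.

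\bibitem{F2}
L.~Foissy, \emph{Free and cofree Hopf algebras}, J. Pure Appl. Algebra \textbf{216} (2012), no.~2, 480--494, arXiv:1010.5402.

\bibitem{FMP}
L.~Foissy, C.~Malvenuto, and F.~Patras, \emph{A theory of pictures for quasi-posets}, arXiv:1612.00303.

\bibitem{Gelfand}
I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh, and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{Hazewinkel}
M.~Hazewinkel, \emph{Explicit polynomial generators for the ring of quasisymmetric functions over the integers}, Acta Appl. Math. \textbf{109} (2010), 39--44, arXiv:math/0410366.

\bibitem{Kuhn}
N.~J. Kuhn, \emph{Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$}, arXiv:1907.04411.

\bibitem{MR}
C.~Malvenuto and C.~Reutenauer, \emph{A self paired Hopf algebra on double posets and a Littlewood-Richardson rule}, J. Combin. Theory Ser. A \textbf{118} (2011), no.~4, 1322--1333, arXiv:0905.3508.

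\bibitem{YZ}
B.-F. Yu and G.-S. Zhou, \emph{A generalization of the Shirshov-Witt theorem}, arXiv:2612.08758.

\end{thebibliography}

\end{document}
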